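\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newcommand\FK{\operatorname{FK}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Img{\operatorname{Im}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\HH{\operatorname{H}}
\newcommand\Sy{\mathbb{S}}
\newcommand\VV{\mathbb{V}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\an[1]{\langle #1\rangle}

\title{The resolving datum of the Fomin-Kirillov algebra $\FK(4)$:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herscovich and Li proved, with extensive use of GAP, that the Fomin-Kirillov algebra $\FK(4)$ has a resolving datum, and deduced a projective resolution of its trivial module. We give a short proof of their theorem, with the same modules and over any field of characteristic different from $2$ and $3$. Starting from the known Hilbert series of the algebra, it needs neither Gr\"obner bases nor a computer.
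\end{abstract}

\textbf{Mathematics subject classification 2020:} 16S37, 16T05, 18G15

\textbf{Keywords:} Fomin-Kirillov algebras, Koszul complexes, Hurwitz action

\section{Introduction}

The Fomin-Kirillov algebras $\FK(n)$ arose in Schubert calculus \cite{FK} and in the theory of pointed Hopf algebras \cite{MS}. They are finite dimensional for $n\leqslant5$, and two recent preprints show that, over $\mathbb C$, this fails for every larger $n$ (see \cite{A+,Z}). The cohomology of $\FK(3)$ was found by D.~\c{S}tefan and C.~Vay \cite{SV}, and E.~Herscovich \cite{H} recovered it from the homology of the Koszul complex.

For $\FK(4)$, E.~Herscovich and Z.~Li \cite{HL} found four quadratic modules $M^0=\Bbbk,M^1,M^2,M^3$ whose Koszul homology is built from shifts of these same modules. They call this a \textbf{resolving datum}, and show that it produces a projective resolution of $\Bbbk$. Their proof, the only one we know of, determines bases and multiplication tables of the four quadratic duals, reduces to finitely many degrees by periodicity, and obtains the remaining ranks and module structures with GAP.

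We prove the same result (see Theorem \ref{thm:main}) from three observations.
\begin{enumerate}
\item After a change of signs, $\FK(4)$ contains a diagonal copy of $\FK(3)$ besides the four evident ones. The module $M^3$ is induced from these five subalgebras, and $M^2$ is the right ideal generated by the homogeneous components of their top elements. The Koszul complexes of $M^1,M^2,M^3$ can then be assembled from induced complexes, so their quadratic duals are never computed.
\item The quadratic dual of the algebra is governed by the Hurwitz action on transpositions. This reduces the Koszul homology of $\Bbbk$ in degrees at least $4$ to a complex with three terms.
\item The alternating sum of the dimensions of the components of $M^1$ is $2$. Hence $\Bbbk$ is a summand of the tensor product of $M^1$ with its dual, and this settles degrees $2$ and $3$.
\end{enumerate}
The main calculations left are spanning arguments for three small modules (Lemmas \ref{lem:span1} and \ref{lem:span2}). The results we quote are Facts \ref{fact:hilb} and \ref{fact:hur}; nothing proved in \cite{HL} is used.

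Several tools are borrowed. The change of signs is due to L.~Vendramin \cite{V}. The freeness argument follows \cite[Thm.~4.1]{BLM}, and the skew derivations and the cyclic relation come from \cite{FK}. For the link with Hurwitz spaces see \cite{ETW}, and for the use of supports in the quadratic dual see \cite{WZ}. The device in (3) is familiar from modular representation theory \cite{BC}. The splitting of $M^3$ into five summands, and the role of pairs of disjoint edges for $M^1$, were already observed in \cite{HL}.

Section \ref{sec:quad} contains a criterion for recognizing Koszul complexes and, for completeness, the passage from a resolving datum to a resolution. Section \ref{sec:fk} treats $\FK(4)$. We state the theorem in Subsection \ref{ss:main}, compute the homology of $M^1,M^2,M^3$ in Subsection \ref{ss:mod} and that of $\Bbbk$ in Subsection \ref{ss:triv}, and conclude in Subsection \ref{ss:end}.

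Throughout, $\Bbbk$ is a field, modules are graded right modules, $M(j)_d=M_{j+d}$, and $h_M$ is the Hilbert series of $M$. We often write a polynomial as its list of coefficients, starting in degree $0$.

\section{Quadratic modules and their resolutions}\label{sec:quad}

\subsection{Koszul complexes}

Let $A=\mathbb T(V)/(R)$ be a quadratic algebra (see \cite{PP}). A \textbf{quadratic module} is a quotient $M=(W_0\otimes A)/W_1A$, where $W_0$ is finite dimensional of degree $0$ and $W_1\subseteq W_0\otimes V$. Its \textbf{Koszul complex} has terms $K_n(M)=W_n\otimes A$, where
\[ W_{n+1}=(W_n\otimes V)\cap(W_{n-1}\otimes R), \]
and its differential $d_n$ is induced by $W_n\subseteq W_{n-1}\otimes V$. We denote its homology by $\HH_n(M)$. For $M=\Bbbk$, the space $W_n$ is dual to the $n$-th component of the quadratic dual $A^!$, and $\HH_1(\Bbbk)=0$. A complex $L$ is \textbf{linear} if $L_n=W_n\otimes A$ for finite dimensional spaces $W_n$ of degree $n$.

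\begin{lem}\label{lem:rec}
A linear complex $(L_n)_{n\geqslant0}$ is isomorphic to $K(\HH_0(L))$ if and only if $\HH_n(L)$ vanishes in degrees $n$ and $n+1$ for all $n\geqslant1$.
\end{lem}
\begin{proof}
Vanishing in degree $n$ says that $W_n\to W_{n-1}\otimes V$ is injective. Given this for all $n$, vanishing in degree $n+1$ says that $W_{n+1}$ is the kernel of $W_n\otimes V\to W_{n-1}\otimes A_2$, which is the recursion above.
\end{proof}

\subsection{From a resolving datum to a resolution}

A \textbf{resolving datum} consists of finitely many pairwise non-isomorphic quadratic modules $M^0=\Bbbk,M^1,\dots$ and exact sequences
\begin{equation}\label{eq:datum}
0\to X'_{i,n}\to\HH_n(M^i)\to X''_{i,n}\to0\qquad(n\geqslant1).
\end{equation}
The outer terms must be finite direct sums of modules $M^{i'}(-j)$ with $j\geqslant1$, almost all of these terms must vanish, and $X'_{i,n}=0$ whenever the sequence splits.

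Each such summand defines an arrow $M^i\to M^{i'}$ of bidegree $(b_1,b_2)=(n+1,j)$ in the \textbf{resolving quiver}. The datum is \textbf{connected} if this quiver is. Bidegrees add along paths, and $t(\gamma)$ is the target of a path $\gamma$. Arrows with a given source are partially ordered first by $b_1$, and then by putting those of $X''$ below those of $X'$. Paths with a given source are compared at the first arrow where they differ, and a path is smaller than its proper initial segments.

The following is \cite[Thm.~2.10]{HL}; the proof is a condensed form of the construction given there.

\begin{thm}\label{thm:res}
Given a resolving datum, each $M^i$ has a graded free resolution with terms
\[ P^i_n=\bigoplus_\gamma K_{n-b_1(\gamma)}\big(t(\gamma)\big)\big(-b_2(\gamma)\big), \]
where $\gamma$ runs over the paths starting at $M^i$. It is minimal if $(b_2-b_1)(\gamma)\neq(b_2-b_1)(\gamma')-1$ whenever $\gamma<\gamma'$.
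\end{thm}
\begin{proof}
Start with arbitrary free resolutions $P^i$. The horseshoe lemma applied to \eqref{eq:datum} gives a resolution $Q^{i,n}$ of $\HH_n(M^i)$. Put $L=K(M^i)$ and take the largest $n>0$ with $\HH_n(L)\neq0$. The comparison theorem gives a map $Q^{i,n}[n]\to L$ inducing the identity on $\HH_n$. Replacing $L$ by its cone removes $\HH_n$ and leaves the remaining homology unchanged. After finitely many steps we obtain a resolution of $M^i$ with underlying module
\[ \widehat P^i=K(M^i)\oplus\bigoplus_{\gamma\colon M^i\to M^{i'}}P^{i'}[b_1(\gamma)](-b_2(\gamma)), \]
the sum being over arrows. All lifts are chosen one degree at a time and $b_1\geqslant2$, so the terms and maps of $\widehat P$ up to degree $m+2$ involve $P$ only up to degree $m$.

Iterate $P\mapsto\widehat P$, keeping earlier choices wherever the input is unchanged. The process stabilizes in each degree, and the limit has the stated terms. By induction on the length of paths, its differential is the Koszul differential up to sign, plus components $\gamma\to\gamma'$ with $\gamma<\gamma'$. Such a component is nonzero modulo $A_{>0}$ only if the generators have equal degrees, that is, $n+1+(b_2-b_1)(\gamma)=n+(b_2-b_1)(\gamma')$.
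\end{proof}

\section{The resolving datum of $\FK(4)$}\label{sec:fk}

From here on $\operatorname{char}\Bbbk\neq2,3$, and vertices denoted by $i,j,k,l\in\{1,2,3,4\}$ are distinct. The algebra $A=\FK(4)$ has generators $X_{ij}=-X_{ji}$ and relations
\[ X_{ij}^2=0,\qquad X_{ij}X_{kl}=X_{kl}X_{ij},\qquad X_{ij}X_{jk}+X_{jk}X_{ki}+X_{ki}X_{ij}=0. \]

\subsection{Generalities on a sign-free form of $\FK(4)$ and its quadratic dual}

\subsubsection{The algebra and its subalgebras}

We regard the transpositions of $\Sy_4$ as the edges of the complete graph. We write $\tau'$ for the edge disjoint from $\tau$, and $\ell(g)$ for the least number of transpositions with product $g$. Let $\VV$ be the normal Klein subgroup and $g\mapsto\bar g$ the map onto $\Sy_4/\VV=\Sy_3$. We identify $\bar\tau$ with the \textbf{matching} $\{\tau,\tau'\}$.

Let $E=\mathbb T(V)/(R)$, where $V$ has a basis $x_\tau$ indexed by the edges and $R$ has the basis
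\[ u_\tau=x_\tau\otimes x_\tau,\qquad r_g=\sum_{\sigma\tau=g}x_\sigma\otimes x_\tau\quad(\ell(g)=2). \]
Thus disjoint edges anticommute, and $x_ax_b+x_bx_c+x_cx_a=0$ for the edges $a,b,c$ of a triangle in any order. Let $E'$ be defined in the same way from $\Sy_3$. We will pass from $E$ to $A$ in Subsection \ref{ss:end}.

\begin{fact}[\cite{FK,MS}; see \cite{GHV} for arbitrary fields]\label{fact:hilb}
We have $h_{E'}=(1+t)^2(1+t+t^2)$, the space $E'_4$ is spanned by $w=x_ax_bx_ax_c$, and
\[ h_E=(1+t)^2(1+t+t^2)^2(1+t+t^2+t^3)^2=(1,6,19,42,71,96,106,96,71,42,19,6,1). \]
In both algebras, multiplication into the top degree is a perfect pairing, as in any finite dimensional connected graded braided Hopf algebra \cite{AG}.
\end{fact}

The algebra $E$ is also graded by $\Sy_4$, with $x_\tau$ of degree $\tau$. We call this degree the \textbf{monodromy}, and call a module $Y=\bigoplus Y_{d,g}$ with both gradings \textbf{bigraded}. Reversal of words is an anti-automorphism of $E$. Relabelling the vertices gives automorphisms, and so does $g\cdot x_\tau=\sgn(g)x_{g\tau g^{-1}}$.

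The \textbf{Hurwitz move} $(\sigma,\tau)\mapsto(\sigma\tau\sigma,\sigma)$ permutes the terms of each relation. This has two consequences. First, the rules $\partial_\sigma(x_\tau)=\delta_{\sigma,\tau}$ and $\partial_\sigma(ab)=\partial_\sigma(a)b+(\sigma\cdot a)\partial_\sigma(b)$ define operators on $E$. Second, if $X$ is a module and $Y$ is a bigraded module, then $X\otimes Y$ is a module via
\begin{equation}\label{eq:tensor}
(m\otimes y)x=m\otimes yx+m(g\cdot x)\otimes y\qquad(x\in V,\ y\in Y_{d,g}).
\end{equation}
Indeed, on applying a relation, the terms that must vanish cancel in pairs related by the move. This tensor product is exact and associative, with unit $\Bbbk$.

For a matching $\pi=\{\tau,\tau'\}$, let $E_\pi$ be the subalgebra generated by $x_\tau,x_{\tau'}$. It is an exterior algebra with top element $w_\pi=x_\tau x_{\tau'}$. We also have five maps $E'\to E$, one for each triangle $T$ and a diagonal one:
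\[ \phi_T(x_{\bar\tau})=x_\tau\quad(\tau\in T),\qquad\qquad\phi_\Delta(x_{\bar\tau})=x_\tau+x_{\tau'}. \]
The last is well defined, since it sends a three-term relation to a sum of four such relations. Killing the edges outside a matching or a triangle respects the relations; this justifies the description of $E_\pi$ and shows that the five maps are injective.

Call their images $E_T,E_\Delta$, and put $w_T=\phi_T(w)$ and $w_\Delta=\phi_\Delta(w)=\sum_{v\in\VV}w_v$, with $w_v$ of monodromy $v$. If the first and third letters of a word of $\phi_\Delta(w)$ differ, its first three letters multiply to a $4$-cycle. So the words of trivial monodromy are those lying in a triangle, and
\begin{equation}\label{eq:w1}
w_1=\sum_Tw_T.
\end{equation}

\begin{lem}\label{lem:free}
$E$ is a free left module over each $C\in\{E_\pi,E_T,E_\Delta\}$. Likewise, $E'$ is free over the subalgebra generated by one edge.
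\end{lem}
\begin{proof}
Let $C\neq E_\Delta$, so that $E/C_{>0}E$ is bigraded. In the module $E\otimes E/C_{>0}E$, for $c\in C$ and $a$ homogeneous, $(1\otimes1)ca$ equals $c\otimes a$ plus terms whose second factor has lower degree. Hence homogeneous lifts of a basis of $E/C_{>0}E$ are independent over $C$, and they generate $E$. The same argument applies to $E'$.

For $C=E_\Delta$ the space $C_1$ is $\Sy_4$-stable, so \eqref{eq:tensor} induces an action of $C$ on $E/EC_{>0}\otimes E$ through the second factor alone. There the image of $(1\otimes1)ac$ equals $a\otimes c$ plus terms whose first factor has lower degree. So $E$ is free on the right, and we apply reversal.
\end{proof}

Let $D$ be the duality of finite dimensional modules given by $(DX)_d=X_{-d}^*$ and $(fx)(m)=f(mx)$ for $x\in V$. On bigraded modules we let it preserve monodromy. Let $(a\mid b)$ be the coefficient in $E_{12}$ of $ab^{\mathrm{rev}}$. This form is symmetric up to sign and identifies $DE$ with $E(12)$. The monodromy of $E_{12}$ is invariant under conjugation, hence trivial, so the form pairs $E_{d,g}$ with $E_{12-d,g}$.

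In particular $E_{11,\tau}$ is a line. On it $x_\tau a=\nu ax_\tau$ for a scalar $\nu\neq0$, which by symmetry does not depend on $\tau$. Therefore
\begin{equation}\label{eq:adj}
(xa\mid b)=\nu\,(a\mid xb)\qquad(x\in V).
\end{equation}
Together with Lemma \ref{lem:free}, this gives, for each of our subalgebras $C$ with top element $w_C$,
\begin{equation}\label{eq:perp}
(C_{>0}E)^\perp=\{b\in E: C_{>0}b=0\}=w_CE\cong(E/C_{>0}E)(-\deg w_C).
\end{equation}

\subsubsection{The quadratic dual}

We treat $E$ and $E'$ together; for $E'$ a matching means a single edge. The quadratic dual $B$, graded by length, has generators $y_\tau$ and relations $y_\sigma y_\tau=y_{\sigma\tau\sigma}y_\sigma$. So words modulo Hurwitz moves form a basis of $B$. We use the classical theorem of Clebsch and Hurwitz in the following form.

\begin{fact}[\cite{Kl}; see also {\cite[Thm.~3.5]{Ka}}]\label{fact:hur}
Sequences of $n$ transpositions generating the symmetric group $\Sy_U$ of a finite set $U$ and having product $g$ exist if and only if $n\equiv\ell(g)\pmod2$ and $n\geqslant2|U|-2-\ell(g)$. Any two of them are related by Hurwitz moves.
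\end{fact}

Let $\Lambda$ have as a basis all triples $(n,U,g)$, where $U$ is a set of at least three vertices, $g\in\Sy_U$, and $n\in\ZZ$ has the parity of $\ell(g)$. It is a $B$-module via $(n,U,g)y_\tau=(n+1,U\cup\tau,g\tau)$. Let $I\subseteq B$ be spanned by the words not contained in a matching. By Fact \ref{fact:hur}, the ideal $I$ embeds in $\Lambda$, and $F=\Lambda/I$ has as a basis the triples with
\begin{equation}\label{eq:F}
n\leqslant2|U|-4-\ell(g).
\end{equation}
Counting gives $h_B=(1,3,5,6,6,\dots)$ for $E'$. For $E$ it gives $\dim B_n=1,6,17,30,38$ when $n\leqslant4$, and $\dim B_n=3n+27$ when $n\geqslant5$.

For a $B$-module $X$, let $L(X)$ be the linear complex with terms $\Hom_\Bbbk(X_n,E)$ (respectively $E'$) and differential $(df)(m)=\sum_\tau x_\tau f(my_\tau)$. The functor $L$ is exact and contravariant, and $L(B)=K(\Bbbk)$.

\begin{lem}\label{lem:F}
For both algebras, $\HH_n(\Bbbk)\cong\HH_n(L(I))\cong\HH_{n-1}(L(F))$ for $n\geqslant3$.
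\end{lem}
\begin{proof}
Let $B_\pi$ be the polynomial ring on the edges of a matching $\pi$. The complex $L(B_\pi)$ is induced from the Koszul resolution over an exterior algebra, so it is exact in positive degrees by Lemma \ref{lem:free}. The sequence $0\to B/I\to\bigoplus_\pi B_\pi\to\Bbbk^2\to0$ shows that $L(B/I)$ is exact in degrees at least $2$. This gives the first isomorphism.

For the second it suffices that $L(\Lambda)$ be exact. Filtering by $|U|$, we may fix $U$, and then $(df)(g)=\sum_{\tau\subset U}x_\tau f(g\tau)$. Choose an edge $\sigma\subset U$ and put $(\kappa f)(g)=\partial_\sigma f(g\sigma)$. Then
\[ (\kappa df)(g)=f(g)-\sum_{\tau\subset U}x_{\sigma\tau\sigma}\,\partial_\sigma f(g\sigma\tau)=f(g)-(d\kappa f)(g).\qedhere \]
\end{proof}

We recover \cite[Prop.~3.1]{H}, with a formula that will be needed later.

\begin{cor}\label{cor:three}
The Koszul complex $K'$ of $\Bbbk$ over $E'$ has homology $\Bbbk$ in degree $0$, $\Bbbk(-6)$ in degree $3$, and no other. The map $\theta'(f)=\sum_\tau x_\tau f(3,\{1,2,3\},\tau)$ sends $\HH_3(K')$ onto $\Bbbk w$.
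\end{cor}
\begin{proof}
By \eqref{eq:F}, $L(F)$ has top term $E'(-2)$ in degree $2$, with differential $a\mapsto(x_\tau a)_\tau$. Its kernel is $\Bbbk w$, and $\theta'$ is the connecting map. Finally $\HH_2(K')=0$, because the Euler characteristic is $h_{E'}(t)h_B(-t)=1-t^6$.
\end{proof}

\subsection{The main result}\label{ss:main}

Let $\mathbb H$ be the quaternion algebra over $\Bbbk$ with $\mathbf i^2=\mathbf j^2=-1$ and $\mathbf k=\mathbf{ij}=-\mathbf{ji}$. We define three quadratic $A$-modules.
\begin{itemize}
\item $M^1$ has a generator $p_\pi$ for each matching, with $\sum_\pi p_\pi=0$ and $p_\pi X_{ij}=0$ for $ij\in\pi$.
\item $M^3$ has a generator $s_T$ for each triangle and generators $n(q)$ depending linearly on $q\in\mathbb H$. Its relations are $s_TX_{ij}$ for $ij\in T$, and
\begin{equation}\label{eq:quat}
n(q)X_{12}+n(q\mathbf i)X_{34},\qquad n(q)X_{13}+n(q\mathbf j)X_{24},\qquad n(q)X_{23}+n(q\mathbf k)X_{14}.
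\end{equation}
\item $M^2$ is the quotient of $M^3$ by the relation $n(1)=\sum_Ts_T$.
\end{itemize}
These are exactly the modules of \cite[\S3.2]{HL}. The presentations given there result from taking
\begin{align*}
(a_1,a_2)&=(p_{13|24},\ p_{14|23}),\\
(h_1,\dots,h_7)&=(s_{123},\ s_{124},\ -s_{134},\ -s_{234},\ n(\mathbf j),\ -n(\mathbf k),\ -n(\mathbf i)),\\
(e_1,\dots,e_8)&=(n(1),\ n(\mathbf i),\ -n(\mathbf j),\ -n(\mathbf k),\ s_{123},\ s_{124},\ s_{134},\ s_{234}).
\end{align*}

\begin{thm}[{\cite[Thm.~3.5]{HL}}]\label{thm:main}
The modules $\Bbbk,M^1,M^2,M^3$ form a connected resolving datum on $\FK(4)$. More precisely, there are non-split exact sequences
\begin{gather}
0\to M^2(-6)\oplus\Bbbk(-6)\to\HH_3(\Bbbk)\to\Bbbk(-8)\to0,\label{eq:s0}\\
0\to M^2(-4)\to\HH_1(M^1)\to\Bbbk(-6)\oplus\Bbbk(-8)\to0,\label{eq:s1}
\end{gather}
and isomorphisms
\begin{gather*}
\HH_4(\Bbbk)\cong M^1(-8),\qquad\HH_5(\Bbbk)\cong\Bbbk(-16),\qquad\HH_1(M^2)\cong\Bbbk(-4)\oplus\Bbbk(-6),\\
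\HH_2(M^2)\cong M^1(-6),\qquad\HH_3(M^2)\cong\HH_3(M^3)\cong M^3(-6).
\end{gather*}
All other $\HH_n(M^i)$ with $n\geqslant1$ vanish.
\end{thm}

We first prove this over $E$. Until Subsection \ref{ss:end}, the $M^i$ denote the following bigraded $E$-modules. Put
\[ P=\bigoplus_\pi E/E_{\pi,>0}E,\qquad S=\bigoplus_TE/E_{T,>0}E,\qquad N=(E/E_{\Delta,>0}E)^\sharp. \]
Here, for a $\ZZ\times\Sy_3$-graded module $X$, we set $X^\sharp=\bigoplus_{g\in\Sy_4}X_{\bar g}\otimes g$, with $(m\otimes g)x_\tau=mx_\tau\otimes g\tau$. This functor is exact and takes free modules to free modules. Thus $N$ has generators $n_v=1\otimes v$ for $v\in\VV$, and relations
\begin{equation}\label{eq:N}
n_vx_\tau+n_{v\tau\tau'}x_{\tau'}=0.
\end{equation}
Let $p_\pi$ and $s_T$ be the generators of $P$ and $S$. Put $p=\sum p_\pi$, $s=\sum s_T$, $\xi=s-n_1$, and
\[ M^1=P/pE,\qquad M^3=S\oplus N,\qquad M^2=M^3/\xi E,\qquad J=\Ann p. \]
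By Lemma \ref{lem:free},
\begin{equation}\label{eq:dims}
h_P=3\,(1,4,10,18,25,28,25,18,10,4,1),\qquad h_S=h_N=4\,(1,3,6,9,10,9,6,3,1).
\end{equation}

\subsection{The Koszul homology of $M^1$, $M^2$ and $M^3$}\label{ss:mod}

\subsubsection{The dimensions of the modules}

We use two remarks repeatedly. A vector $mx_\tau$ is killed by $x_\tau$. Also, if $m$ is killed by all generators other than $x_\tau$, then $mx_\tau$ is killed by all generators. We write $\doteq$ for equality up to sign.

\begin{lem}\label{lem:span1}
We have $h_{M^1}\leqslant(2,6,11,12,11,6,2)$ coefficientwise, and $\dim M^1_6\neq1$.
\end{lem}
\begin{proof}
Write $M=M^1$. We use $M_{d+1,g}=\sum_\tau M_{d,g\tau}x_\tau$; the components not mentioned below vanish by the two remarks.

\emph{Degrees $1$ and $2$.} The space $M_{1,\tau}$ is spanned by $m_\tau\doteq p_\pi x_\tau$, for either $\pi\not\ni\tau$. For $\ell(h)=2$, the relations $p_\pi r_h=0$ show that the vectors $m_\sigma x_\tau$ with $\sigma\tau=h$ agree up to sign. Call one of them $m_h$; it spans $M_{2,h}$.

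\emph{Degree $3$.} For a $4$-cycle $g$, viewed as a square, $M_{3,g}$ is spanned by the six vectors $m_{g,a}=m_{ga}x_a$. The relations $m_\sigma r_{\sigma g}=0$ read
\[ m_{g,a}\doteq m_{g,a'}\ \text{ for opposite sides},\qquad\pm m_{g,a}\pm m_{g,b}\pm m_{g,c}=0\ \text{ for each triangle}. \]
Hence $m_{g,a}$ and $m_{g,b}$ span $M_{3,g}$ whenever $a,b$ are adjacent. Moreover, $m_{g,b}x_a$ is the same up to sign for all four edges $b$ adjacent to $a$. Indeed, the triangles $\{a,b,c\}$ and $\{a,b',c'\}$ identify these vectors in pairs, and one of $\{b,b'\}$, $\{c,c'\}$ consists of opposite sides. This vector $z_{g,a}$ spans $M_{3,g}x_a$.

\emph{Degree $4$.} Let $\ell(h)=2$, and call an edge $a$ outer if $ha$ is a $4$-cycle, that is, if $a$ does not occur in $r_h$. The outer edges form a connected graph. If $a,b$ are adjacent outer edges, the third edge $c$ of their triangle is not outer. Apply $x_ax_b+x_bx_c+x_cx_a$ to $m_{hba}$. The middle term passes through $M_{3,hc}=0$, so $z_{hb,b}\doteq z_{ha,a}$. Thus $M_{4,h}$ is spanned by one vector $m'_h\doteq z_{ha,a}$, which is killed by all outer edges.

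\emph{Degree $5$.} Let $\sigma$ be an edge and $\{a,b,c\}$ a triangle not containing it. Then $g=\sigma ba$ is a $4$-cycle. The same relation applied to $m_{g,b}$ gives $m'_{\sigma b}x_b\doteq m'_{\sigma a}x_a$. The two such triangles share $\sigma'$ and cover all edges but $\sigma$. So $M_{5,\sigma}$ is spanned by one vector $m'_\sigma\doteq m'_{\sigma a}x_a$, for any $a\neq\sigma$.

\emph{Degree $6$.} The space $M_6$ is spanned by the $q_\sigma=m'_\sigma x_\sigma$, and $M_7=0$. The relations $m'_hr_{h^{-1}}=0$ give $q_a\doteq q_{a'}$, and $\pm q_a\pm q_b\pm q_c=0$ for each triangle. So $\dim M_6\leqslant2$. Relabelling the vertices permutes the $q_\sigma$ up to sign. If $M_6$ were a line, $\Sy_4$ would act on it by signs, and all $q_\sigma$ would agree up to sign. As $3\neq0$, they would all vanish.
\end{proof}

\begin{lem}\label{lem:span2}
The modules $Q=S/sE$ and $Q'=N/n_1E$ vanish in degrees above $4$ and have dimension at most $3$ in degree $4$. In degrees $0,1,2,3$ their monodromies have the cycle types
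\[ Q:\ 1,\ (2),\ (3),\ (4),\qquad\qquad Q':\ (2,2),\ (4),\ (3),\ (2). \]
Moreover $\dim Q_2\leqslant8$, and if a nonzero element of $Q_2$ is killed by $V$, then $Q_3=0$.
\end{lem}
\begin{proof}
Let $s_i\in Q$ be the generator for the triangle opposite to $i$. Put
\[ [ij]=s_ix_{ij},\qquad[ijk]=[ij]x_{jk},\qquad[ijkl]=[ijk]x_{kl},\qquad\{ijkl\}=[ijkl]x_{ik}. \]
We have $[ij]=-[ji]$ and $[ij]x_{kl}=0$. Successively,
\begin{align*}
0&=s_i(x_{ij}x_{jk}+x_{jk}x_{ik}+x_{ik}x_{ij})=[ijk]-[kij],\\
0&=[ij](x_{jk}x_{kl}+x_{kl}x_{jl}+x_{jl}x_{jk})=[ijkl]+[lijk],\\
0&=[ijk](x_{kl}x_{ik}+x_{ik}x_{il}+x_{il}x_{kl})=\{ijkl\}-\{kilj\}.
\end{align*}
So $[ijk]$ and $[ijkl]$ are killed by the sides of their polygons, and the four kinds of symbols span $Q_1,\dots,Q_4$. There is one symbol $[ijk]$ for each $3$-cycle. If one of them is killed by $V$, then $Q_3=0$ by symmetry.

Next, $\{ijkl\}=\{kilj\}=\{lkji\}$ and $\{ijkl\}=\{klij\}$. These symmetries generate a group of order $8$, so $\dim Q_4\leqslant3$. They show that $\{ijkl\}$ is killed by $x_{ik}$ and $x_{jl}$. It is also killed by each side of the square $ijkl$, by the three-term relations, since the sides kill $[ijkl]$. Thus $Q_5=0$.

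In $Q'$ write $n_{ij}=n_{(ij)(kl)}$, $\an{ijkl}=n_{ij}x_{ik}$ and $\an{ijk}=\an{ijkl}x_{il}$. By \eqref{eq:N}, $n_{ij}$ is killed by $x_{ij}$ and $x_{kl}$, and $\an{ijkl}=-\an{jkli}$ is killed by $x_{ik}$ and $x_{jl}$. Successively,
\begin{align*}
0&=n_{jk}(x_{jl}x_{il}+x_{il}x_{ij}+x_{ij}x_{jl})=-\an{ijk}+\an{jki},\\
0&=\an{ijkl}(x_{il}x_{ij}+x_{ij}x_{jl}+x_{jl}x_{il})=\an{ijk}x_{ij}-\an{ljk}x_{lj}.
\end{align*}
So $Q'_2$ is spanned by the $\an{ijk}$, which are killed by the edges at $l$. Then $Q'_3$ is spanned by the well-defined vectors $\an{jk}=\an{ijk}x_{ij}$, of monodromy $(jk)$. With $z_{jk}=\an{jk}x_{jk}$, we get
\begin{align*}
0&=\an{ijkl}(x_{il}x_{jk}+x_{jk}x_{il})=\an{ki}+\an{ik},\\
0&=\an{ijk}(x_{ij}x_{il}+x_{il}x_{jl}+x_{jl}x_{ij})=\an{jk}x_{il},\\
0&=\an{ijk}(x_{ij}x_{jk}+x_{jk}x_{ik}+x_{ik}x_{ij})=z_{jk}+z_{ki}+z_{ij}.
\end{align*}
Hence $\an{jk}$ is killed by every generator but $x_{jk}$. It follows that $Q'_4$ is spanned by $z_{12},z_{13},z_{14}$, and $Q'_5=0$.
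\end{proof}

\begin{lem}\label{lem:four}
In degree $4$ and trivial monodromy we have $S_{4,1}=0$ and $\dim N_{4,1}=6$.
\end{lem}
\begin{proof}
Let $T=123$ and $(a,b,c)=(x_{14},x_{24},x_{34})$. Rules such as $ax_{13}=-x_{13}c-ca$ and $bx_{13}=-x_{13}b$ move the edges of $T$ to the left, so $s_TE$ is spanned by words in $a,b,c$. We have $aba=-bx_{12}a=bab$. Multiplying this on the right by $x_{13}$ and moving $x_{13}$ to the left gives $abca+bcab+cabc=0$ in $s_TE$. The same holds with $a,b,c$ permuted.

In degree $4$, words of the shape $abab$ therefore vanish. The shapes $abac$ and $abcb$ span at most $3+3$ dimensions and have monodromy in $\VV\setminus\{1\}$. The shape $abca$ spans at most $4$ dimensions and has a $3$-cycle as monodromy. The total is $10$ by \eqref{eq:dims}, so these bounds are attained. Finally, $s_TE$ and $E/E_{\Delta,>0}E$ have the same $\ZZ\times\Sy_3$-graded Hilbert series by Lemma \ref{lem:free}.
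\end{proof}

By \eqref{eq:perp} there is an $E$-linear map $\psi\colon M^3\to E$ of degree $4$ with $\psi(s_T)=w_T$ and $\psi(n_v)=w_v$. On $N$, it sends $a\otimes g$ to the component of $w_\Delta a$ of monodromy $g$. By \eqref{eq:w1}, $\psi(\xi)=0$.

\begin{prop}\label{prop:key}
The map $\psi$ induces an exact sequence
\[ 0\to M^2(-4)\to J\to\Bbbk(-6)\oplus\Bbbk(-8)\to0. \]
We have $h_{M^2}=(7,18,32,42,40,30,16,6,1)$ and $h_{M^1}=(2,6,11,12,11,6,2)$. The socle of $M^1$ is $M^1_6$, and $DM^1\cong M^1(6)$.
\end{prop}
\begin{proof}
The ideal $\Ann n_1$ is the largest bigraded subspace of $E_{\Delta,>0}E$, and $\psi(N)$ is the smallest one containing $w_\Delta E$. So \eqref{eq:perp} gives
\begin{equation}\label{eq:ann}
\psi(S)=(\Ann s)^\perp,\quad\psi(N)=(\Ann n_1)^\perp,\quad\psi(M^3)=(\Ann\xi)^\perp,\quad J=\Big(\sum_\pi w_\pi E\Big)^\perp.
\end{equation}
Since $x_\tau x_{\tau'}=-x_{\tau'}x_\tau=(x_\tau+x_{\tau'})x_{\tau'}$, we have $\xi w_\pi=0$, and so $\psi(M^3)\subseteq J$. By Lemma \ref{lem:span1},
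\begin{equation}\label{eq:J}
h_J=h_E-h_P+h_{M^1}\leqslant t^4\,(7,18,33,42,41,30,16,6,1).
\end{equation}

We show that $H=\Ker\psi/\xi E$ vanishes. By \eqref{eq:ann}, $\dim\psi(M^3_d)=\dim(\xi E)_{8-d}$. Thus
\[ \dim H_d=\dim M^3_d-\dim(\xi E)_d-\dim(\xi E)_{8-d}=\dim H_{8-d}, \]
and we may assume $d\leqslant4$. For $d=4$, Lemmas \ref{lem:span2} and \ref{lem:four} give
\[ \dim(\xi E)_4\geqslant\dim(sE)_4+\dim(n_1E)_{4,1}\geqslant(40-3)+(6-3)=40, \]
so $H_4=0$.

Let $d\leqslant3$. By \eqref{eq:ann}, the kernels of $\psi$ on $S_d$ and $N_d$ have the dimensions of $Q_{8-d}$ and $Q'_{8-d}$, which are zero. Consequently both projections $H_d\to Q_d$ and $H_d\to Q'_d$ are injective: for instance, a class killed by the first has a representative in $N_d\cap\Ker\psi$. Comparing monodromies gives $H_0=H_1=H_3=0$. Hence $H_2$ embeds in $Q_2$ as a subspace killed by $V$. But $Q_3\neq0$, since $\dim(sE)_3\leqslant\dim(\xi E)_3\leqslant\dim J_9\leqslant30<\dim S_3$. So $H_2=0$ by Lemma \ref{lem:span2}.

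Now put $c_d=\dim M^2_d=\dim(\xi E)_{8-d}$. Then $c_d\leqslant\dim J_{d+4}$, and $c_d+c_{8-d}=8,24,48,72,80$ for $d=0,\dots,4$. Also $c_6\geqslant\dim(sE)_2\geqslant24-8$. With \eqref{eq:J}, this forces the stated value of $h_{M^2}$. It also forces equality in \eqref{eq:J} up to degree $5$, and $M^1_6\neq0$. By Lemma \ref{lem:span1}, equality holds throughout. Thus $J/\psi(M^3)$ has Hilbert series $t^6+t^8$, and so it is $\Bbbk(-6)\oplus\Bbbk(-8)$.

Since the bounds of Lemma \ref{lem:span1} are attained, the vectors in its proof are nonzero. Each of those of degree $1,2,4,5$ has a nonzero product with some generator. On the planes $M^1_0$ and $M^1_{3,g}$, the kernels of $x_a$ are $\Bbbk p_{\bar a}$ and $\Bbbk m_{g,a}$, and they differ for adjacent edges. So the socle is $M^1_6$.

The $q_\tau$ span three distinct lines of $M^1_6$, one for each matching. Choose nonzero forms $f_\pi$ vanishing on these lines, with $\sum f_\pi=0$. Then $f_\pi x_\tau=0$ for $\tau\in\pi$, so $p_\pi\mapsto f_\pi$ defines a map $M^1(6)\to DM^1$. It is onto, because the dual of the socle generates $DM^1$, and hence it is bijective.
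\end{proof}

\subsubsection{The homology modules}

\begin{prop}\label{prop:mod}
The assertions of Theorem \ref{thm:main} about $\HH_n(M^i)$ hold over $E$ for $i=1,2,3$.
\end{prop}
\begin{proof}
In each case we build a linear complex with the asserted homology. By Lemma \ref{lem:rec}, it is then the Koszul complex.

For $M^3$, take $\bigoplus_T(K'\otimes_{E_T}E)\oplus(K'\otimes_{E_\Delta}E)^\sharp$, and apply Lemma \ref{lem:free} and Corollary \ref{cor:three}.

In the same way, $K(P)$ is induced from exterior algebras and is a resolution of $P$. For $M^1$, divide its term of degree $0$ by the free summand $p\otimes E$. The result has $\HH_0=M^1$, $\HH_1=J$ and no other homology. Proposition \ref{prop:key} gives \eqref{eq:s1}, which does not split because the socle of $J\subseteq E$ lies in degree $12$.

For $M^2$, let $L=K(M^3)/(\xi\otimes E)$. Its nonzero homology is $\HH_0=M^2$, $\HH_1=\Ann\xi$ and $\HH_3=M^3(-6)$. Consider the sum map
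\[ \mu\colon P(-2)\cong\bigoplus_\pi w_\pi E\longrightarrow\Ann\xi, \]
where $p_\pi$ is now given the monodromy of $w_\pi$. It lifts, one degree at a time, to a chain map $K_n(P)(-2)\to L_{n+1}$. Indeed, the only possible obstruction is a map $K_3(P)(-2)\to M^3(-6)$, which is zero since the source is generated in degree $5$. The cone of this chain map is linear, with homology $M^2$, $\operatorname{Coker}\mu$, $\Ker\mu$, $M^3(-6)$ in degrees $0,1,2,3$.

By \eqref{eq:perp}, the map $\bigoplus w_\pi E\to E$ is dual to $E\to P$, $1\mapsto p$. Hence \eqref{eq:ann} and Proposition \ref{prop:key} give
\[ \Ker\mu\cong(DM^1)(-12)\cong M^1(-6),\qquad\operatorname{Coker}\mu\cong D\big(J/\psi(M^3)\big)(-12)\cong\Bbbk(-4)\oplus\Bbbk(-6).\qedhere \]
\end{proof}

\subsection{The Koszul homology of the trivial module}\label{ss:triv}

Write $K=K(\Bbbk)$, $M=M^1$ and $\Ext^{n,j}(X,Y)=\Ext^n(X,Y(-j))$, computed in $\ZZ$-graded modules. Multiplying out polynomials, we find that the Euler characteristic of $K$ is
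\begin{equation}\label{eq:euler}
\begin{split}
h_E(t)h_B(-t)&=(1,4,10,18,25,28,25,18,10,4,1)\cdot(1,-4,6,-2,-5,4,-1)\\
&=1-t^6(h_{M^2}+1+t^2)+t^8h_M-t^{16}.
\end{split}
\end{equation}

\subsubsection{A trace argument}

Let $Z=\Bbbk(-6)\oplus\Bbbk(-8)$, and let $\beta\in\Ext^2(M,Z)$ be the pushout along $J\to Z$ of
\begin{equation}\label{eq:two}
0\to J\to E\to P\to M\to0.
\end{equation}

\begin{lem}\label{lem:trace}
If $n=3$ and $j\geqslant5$, or if $(n,j)=(4,8)$, then
\begin{equation}\label{eq:fact}
\Ext^{n,j}(\Bbbk,\Bbbk)=\Ext^{n-2,j}(M,\Bbbk)\circ\Ext^{2,0}(\Bbbk,M)+\Ext^{n-2,j-2}(M,\Bbbk)\circ\Ext^{2,2}(\Bbbk,M).
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: every class in $\Ext^{n,j}(M,M)$ factors through $\beta$.} As $P$ has a linear resolution and $j>n$, we have $\Ext^{n,j}(P,M)=0$. So \eqref{eq:two} gives a surjection $\Ext^{n-2,j}(J,M)\to\Ext^{n,j}(M,M)$. By Proposition \ref{prop:key}, it remains to show that $\Ext^{n-2,j-4}(M^2,M)=0$.

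A class in $\Ext^{2,4}(M^2,M)$ is represented by a map $\Ker d_1\to M(-4)$, where $d$ is the differential of $K(M^2)$. This map kills $\Img d_2$, which is generated in degree $2$. It thus factors through $\Bbbk(-4)\oplus\Bbbk(-6)$, and it vanishes because the socle of $M(-4)$ has degree $10$.

For $i\geqslant1$, the group $\Ext^{1,i}(M^2,M)$ embeds in $\Ext^{1,i}(M^3,M)$, since $\xi E$ is generated in degree $0$. The latter group vanishes for $i>1$ by degree. For $i=1$, consider the Koszul complex of a summand $s_TE$ or $N$ of $M^3$, and write its inclusion $W_2\subseteq W_1\otimes V$ as $\sum_\tau\iota_\tau\otimes x_\tau$. A cocycle is a map $f\colon W_1\to M_0$ with $\sum_\tau f(\iota_\tau z)x_\tau=0$ for all $z\in W_2$. The terms have different monodromies, so each one vanishes. Over $E'$ every $\iota_\tau\colon R\to V$ is onto. Hence $\iota_\tau$ is onto for $\tau\in T$ in the case of $s_TE$, and for all $\tau$ in the case of $N$. So $f(W_1)\subseteq M_0$ is killed by two adjacent edges, and $f=0$.

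\emph{Step 2: a tensor dual of $M$.} Let $Y=M^*$, where $f\in M_{d,h}^*$ has bidegree $(-d,h^{-1})$ and $(fx)(m)=-f(m(h^{-1}\cdot x))$. This is a bigraded module, since
\[ (fx_\sigma x_\tau)(m)=-f\big(m\,(h^{-1}\cdot(x_{\sigma\tau\sigma}x_\sigma))\big). \]
On each component, the generators act as in $DM$ up to signs and a permutation, and the permutation is trivial when $h=1$. So the forms $f_\pi$ of Proposition \ref{prop:key} also give $Y\cong M(6)$.

By \eqref{eq:tensor}, the evaluation $\mathrm{ev}\colon M\otimes Y\to\Bbbk$ is a module map. Let $\varepsilon\in M\otimes Y=\operatorname{End}_\Bbbk(M)$ act by $\sgn(h)$ on $M_{d,h}$. Then $\varepsilon x_\tau$ sends $m\in M_{d,h}$ to
\[ \sgn(h)\,m(h^{-1}\cdot x_\tau)-\sgn(\tau h)\,m(h^{-1}\tau\cdot x_\tau)=0. \]
So $\varepsilon$ defines a bigraded module map $\Bbbk\to M\otimes Y$, and $\mathrm{ev}(\varepsilon)=h_M(-1)=2$.

\emph{Step 3.} Let $\eta\in\Ext^{n,j}(\Bbbk,\Bbbk)$. By Step 1, $\eta\otimes M=\gamma\circ\beta$ for some $\gamma$. By naturality,
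\[ 2\eta=\mathrm{ev}\circ(\eta\otimes M\otimes Y)\circ\varepsilon=\big(\mathrm{ev}\circ(\gamma\otimes Y)\big)\circ\big((\beta\otimes Y)\circ\varepsilon\big). \]
The right-hand factor lies in $\Ext^2(\Bbbk,Z\otimes Y)$, and $Z\otimes Y\cong M\oplus M(-2)$. This proves \eqref{eq:fact}.
\end{proof}

\subsubsection{The homology modules}

\begin{prop}\label{prop:triv}
The assertions of Theorem \ref{thm:main} about $\HH_n(\Bbbk)$ hold over $E$.
\end{prop}
\begin{proof}
\emph{The case $n=2$.} By Lemma \ref{lem:rec}, $\HH_m(\Bbbk)$ vanishes in degrees at most $4$ for $m\geqslant3$. By \eqref{eq:euler}, so does $\HH_2(\Bbbk)$. If $\HH_2(\Bbbk)$ were nonzero, with lowest degree $j\geqslant5$, the third syzygy $\Ker d_2$ of $\Bbbk$ would map onto $\Bbbk(-j)$. Then $\Ext^{3,j}(\Bbbk,\Bbbk)\neq0$. This contradicts \eqref{eq:fact}, because $\Ext^{1,i}(M,\Bbbk)=0$ for $i\neq1$.

\emph{Two maps.} Summing the words in each Hurwitz class of length $3$ gives the following basis of $W_3\subseteq R\otimes V$, where $\{a,b,c\}$ is a triangle and $g$ is a $4$-cycle:
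\begin{equation}\label{eq:W3}
u_a\otimes x_a,\quad u_a\otimes x_{a'}+r_{aa'}\otimes x_a,\quad(u_a+u_b)\otimes x_c+r_{ca}\otimes x_a+r_{cb}\otimes x_b,\quad\sum_\tau r_{g\tau}\otimes x_\tau.
\end{equation}
Define $\lambda\colon K_2\to P(-2)$ by $\lambda(u_\tau)=p_{\bar\tau}$ and $\lambda(r_h)=0$. Define $\theta\colon K_3\to E(-2)$ by sending the third element of \eqref{eq:W3} to $x_c$ and the others to $0$. Then $\lambda d_3=p\,\theta$.

\emph{The case $n\geqslant4$.} By \eqref{eq:F}, $F$ vanishes above degree $4$, so $\HH_n(\Bbbk)=0$ for $n\geqslant6$ by Lemma \ref{lem:F}. Put $U=\{1,2,3,4\}$. Then $F_4$ has the basis $(4,U,1)$, and $F_3$ has the basis $(3,U,\tau)$. A basis of $F_2$ consists of the $(2,U,h)$ with $h$ even and the $(2,T,1)$. By \eqref{eq:adj}, applying $D(-)(-16)$ to the top three terms of $L(F)$ gives, up to nonzero scalars,
\[ F_2\otimes E\longrightarrow V\otimes E\xrightarrow{\ d_1\ }E. \]
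Here the basis of $F_2$ is sent to the $r_h$, to $\sum_\tau u_\tau$, and to the sums $\sum_{\tau\notin T}u_\tau$. Let $R'\subseteq R$ be the span of these elements. The homology of this complex is $\Bbbk$ on the right and, since $\HH_1(\Bbbk)=\HH_2(\Bbbk)=0$, it is $K_2/(R'\otimes E+\Img d_3)$ in the middle.

As $2\neq0$, the space $R/R'$ is presented by $u_a=u_{a'}$ and $u_a+u_b+u_c=0$ for triangles. So $\lambda$ identifies it with $M_0$, and \eqref{eq:W3} becomes the list of relations of $M$. The middle homology is therefore $M(-2)$. Dualizing back, Lemma \ref{lem:F} gives $\HH_5(\Bbbk)\cong\Bbbk(-16)$ and $\HH_4(\Bbbk)\cong(DM)(-14)\cong M(-8)$.

\emph{The case $n=3$.} By \eqref{eq:euler}, $\HH_3(\Bbbk)$ now has Hilbert series $t^6(h_{M^2}+1+t^2)$. The map $\theta$ sends $\Ker d_3$ into $J(-2)$. It kills $\Img d_4$, which is generated in degree $4$, because $J(-2)$ starts in degree $6$. We obtain
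\[ \Theta\colon\HH_3(\Bbbk)\to J(-2). \]

The five embeddings of $E'$ induce chain maps $K'\to K$, and $\theta\phi_T=\phi_T\theta'$ by definition. For the diagonal, $\lambda\phi_\Delta$ sends $u_\pi$ to $2p_\pi$ and kills the three-term relations. Evaluating on the first and third kinds of elements of \eqref{eq:W3}, which generate $K'_3$, gives $\lambda d_3\phi_\Delta=2p\,\phi_\Delta\theta'$. As $J_1=0$, we get $\theta\phi_\Delta=2\phi_\Delta\theta'$. By Corollary \ref{cor:three}, the bigraded module $\Img\Theta$ contains all $w_T$ and $w_\Delta$. So it contains the copy of $M^2(-6)$ given by $\psi$, and the quotient is $0$ or $\Bbbk(-8)$.

Suppose that $\Img\Theta=M^2(-6)$. Then $\Ker\Theta=\Bbbk(-6)\oplus\Bbbk(-8)$. Since $M^2$ is quadratic and $\Theta$ is injective in degree $7$, the surjection onto $M^2(-6)$ splits. Hence the fourth syzygy $\Ker d_3$ maps onto $\Bbbk(-8)$, and $\Ext^{4,8}(\Bbbk,\Bbbk)\neq0$.

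On the other hand, \eqref{eq:two} gives $\Ext^{2,j}(M,\Bbbk)=\Hom(J,\Bbbk(-j))$ for $j>2$. For $j=6$ and $j=8$ this is a line, spanned by a component of $\beta$. The duality $D$ identifies $\Ext^{2,j}(\Bbbk,M)$ with $\Ext^{2,j+6}(M,\Bbbk)$. So $\Ext^{2,2}(\Bbbk,M)$ is a line. It is spanned by the class $\alpha$ induced by $\lambda$, as there are no coboundaries in this degree. Since $\lambda d_3=p\,\theta$, the product $\beta\circ\alpha$ is represented by $\Theta$ followed by $J(-2)\to Z(-2)$, which is zero by assumption. Thus, for $(n,j)=(4,8)$, the second summand of \eqref{eq:fact} vanishes. The first is its image under $D$, so $\Ext^{4,8}(\Bbbk,\Bbbk)=0$, a contradiction.

Therefore $\Img\Theta/M^2(-6)=\Bbbk(-8)$ and $\Ker\Theta=\Bbbk(-6)$. The kernel lies in the lowest degree of $\HH_3(\Bbbk)$, so it splits off, and $\HH_3(\Bbbk)\cong\Bbbk(-6)\oplus\Img\Theta$. This gives \eqref{eq:s0}. The sequence does not split, because the socle of $\Img\Theta\subseteq E(-2)$ lies in degree $14$.
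\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:end}

\begin{proof}
It remains to pass from $E$ to $A$, which we do by the twist of \cite{V}. In the real Clifford algebra on anticommuting elements $\gamma_1,\dots,\gamma_4$ of square $1$, the elements $t_{ij}=(\gamma_i-\gamma_j)/\sqrt2$ generate a central extension of $\Sy_4$ by $\{\pm1\}$. They satisfy
\[ t_{ij}=-t_{ji},\qquad t_{ij}^2=1,\qquad t_{ij}t_{kl}=-t_{kl}t_{ij},\qquad t_{ij}t_{jk}=t_{jk}t_{ki}. \]
Let $\Gamma=\bigoplus_g\Gamma_g$ be the corresponding twisted group algebra over $\Bbbk$. For an $\Sy_4$-graded space $Y$, put $Y^{\mathrm{tw}}=\bigoplus_gY_g\otimes\Gamma_g$. The identities above show that $E^{\mathrm{tw}}=A$, with $X_{ij}=x_{ij}\otimes t_{ij}$. Twisting is an exact equivalence between bigraded $E$-modules and bigraded $A$-modules. It preserves linear complexes, hence Koszul complexes, and it preserves socles.

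The elements $\mathbf i=t_{12}t_{34}$, $\mathbf j=t_{13}t_{24}$ and $\mathbf k=t_{23}t_{14}=\mathbf{ij}$ identify $\bigoplus_{v\in\VV}\Gamma_v$ with $\mathbb H$. Put $n(q)=n_v\otimes q$ for $q\in\Gamma_v$. Tensoring \eqref{eq:N} with $qt_{ij}$ gives $n(q)X_{ij}+n(qt_{ij}t_{kl})X_{kl}=0$, which is \eqref{eq:quat}. The other relations of the $M^i$ keep their form. So the twists of our $E$-modules are the $A$-modules of the theorem.

The sequences and isomorphisms of Propositions \ref{prop:mod} and \ref{prop:triv} are bigraded, and non-splitting was detected by the degrees of the socles. Hence all the homological assertions hold over $A$. The four modules need $1,2,7,8$ generators, so they are pairwise non-isomorphic. The quiver has arrows $\Bbbk\to M^1\to M^2\to M^3$, so it is connected.
\end{proof}

Theorem \ref{thm:res} now yields the projective resolution of the trivial $\FK(4)$-module described in \cite{HL}.

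\begin{thebibliography}{99}
\bibitem{A+} N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher and L. Vendramin, \emph{Higher Fomin-Kirillov algebras are infinite-dimensional}, arXiv:2610.10144.
\bibitem{AG} N. Andruskiewitsch and M. Gra\~na, \emph{Braided Hopf algebras over non-abelian finite groups}, Bol. Acad. Nac. Cienc. (C\'ordoba) 63 (1999), 45--78.
\bibitem{BC} D. J. Benson and J. F. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra 104 (1986), 329--350.
\bibitem{BLM} J. Blasiak, R. I. Liu and K. M\'esz\'aros, \emph{Subalgebras of the Fomin-Kirillov algebra}, J. Algebraic Combin. 44 (2016); arXiv:1310.4112.
\bibitem{ETW} J. S. Ellenberg, T. Tran and C. Westerland, \emph{Fox-Neuwirth-Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.
\bibitem{FK} S. Fomin and A. N. Kirillov, \emph{Quadratic algebras, Dunkl elements, and Schubert calculus}, in Advances in Geometry, Progr. Math. 172, Birkh\"auser, 1999, 147--182.
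\bibitem{GHV} M. Gra\~na, I. Heckenberger and L. Vendramin, \emph{Nichols algebras of group type with many quadratic relations}, Adv. Math. 227 (2011); arXiv:1004.3723.
\bibitem{H} E. Herscovich, \emph{An elementary computation of the cohomology of the Fomin-Kirillov algebra with 3 generators}, Homology Homotopy Appl. 22 (2020), 367--386.
\bibitem{HL} E. Herscovich and Z. Li, \emph{A projective resolution for the Fomin-Kirillov algebra $\FK(4)$}, arXiv:2309.02611.
\bibitem{Ka} V. Kanev, \emph{Irreducibility of Hurwitz spaces}, arXiv:math/0509154.
\bibitem{Kl} P. Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, in Braids, Contemp. Math. 78, Amer. Math. Soc., 1988, 299--325.
\bibitem{MS} A. Milinski and H.-J. Schneider, \emph{Pointed indecomposable Hopf algebras over Coxeter groups}, Contemp. Math. 267, Amer. Math. Soc., 2000, 215--236.
\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.
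\bibitem{SV} D. \c{S}tefan and C. Vay, \emph{The cohomology ring of the 12-dimensional Fomin-Kirillov algebra}, Adv. Math. 291 (2016); arXiv:1404.5101.
\bibitem{V} L. Vendramin, \emph{Nichols algebras associated to the transpositions of the symmetric group are twist-equivalent}, Proc. Amer. Math. Soc. 140 (2012); arXiv:1011.5267.
\bibitem{WZ} C. Walton and J. J. Zhang, \emph{On the quadratic dual of the Fomin-Kirillov algebras}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1806.09263.
\bibitem{Z} Y. Zhang, \emph{On the Fomin-Kirillov algebras}, arXiv:2610.20033.
\end{thebibliography}

\end{document}
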